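# A short proof that monomial algebras are determined by their automorphism groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz and Lucchini Arteche state that a finite-dimensional monomial algebra is determined, among finite-dimensional local algebras of the same embedding dimension, by the identity component of its automorphism group. We give a short elementary proof that uses no structure theory of the group. Their reconstruction of the ideal is reduced to two one-line formulas. We also treat a case that their argument omits: an isomorphism of the groups need not match the variables of the two algebras.

## 1. Introduction

Throughout, $k$ is a field of characteristic $0$ and algebras are commutative. A *monomial algebra in $n\ge 1$ variables* is a quotient $k[x_1,\dots,x_n]/I$, where $I$ is generated by monomials of degree at least $2$. Excluding linear generators is the standing convention of [2, §2.1].

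**Theorem** ([2, Theorem 1.1]). *Let $A$ be a finite-dimensional monomial algebra in $n$ variables. Let $(B,\mathfrak m)$ be a finite-dimensional local $k$-algebra with residue field $k$ and $\dim\mathfrak m/\mathfrak m^2=n$. If $\operatorname{Aut}^0(A)\cong\operatorname{Aut}^0(B)$ as algebraic $k$-groups, then $A\cong B$.*

**Previous work.** Brumatti and Simis [1] described the derivations of monomial algebras. Díaz, Liendo, Manzano-Flores and Regeta [3] described the automorphism groups in the finite-dimensional case; see also [4].

The theorem is due to Díaz and Lucchini Arteche [2], and I know of no other proof. They show that $B$ is monomial and then recover the ideal from the weight multiplicities of the Lie algebra of derivations. Their argument uses:

- the classification of homogeneous derivations of polynomial rings;
- the lifting and vanishing results for derivations in [3];
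- the maximality of the diagonal torus and the conjugacy of maximal tori;
- a recursion on subsets of $\mathbb Z^n$.

One step of that argument is not justified. The group isomorphism induces an element of $\mathrm{GL}_n(\mathbb Z)$ on characters, which the proof of [2, Theorem 1.2] removes by a "change of variables". However, only permutation matrices preserve the set of monomials, and the reconstruction needs to know which characters are monomials. So the argument covers only isomorphisms that match the variables of $A$ with those of $B$. The example in §3 shows that other isomorphisms exist.

**What is new.** Sections 2 and 3 prove the case covered by [2] from scratch. Formulas (1) and (2) replace the reconstruction in [2, §3]. Section 4 extends the same two formulas to an arbitrary isomorphism, and so completes the proof.

None of the results listed above is assumed. The only facts we need about algebraic groups are that representations of a split torus are diagonalizable, and that the automorphism group of a finite-dimensional algebra has the derivations as its Lie algebra. The reduction in §2, the formula (W1) and the idea of using weight multiplicities come from [2].

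## 2. One torus, two bases

Identify the two groups and call the result $G$. Let $T=\mathbb G_m^n\subset G$ be the torus that rescales the variables of $A$. Let $M$ be its character group, written multiplicatively. The characters of the variables of $A$ form a basis $E$ of $M$.

The torus $T$ also acts faithfully on $B$. Choose $n$ eigenvectors in $\mathfrak m$ that lift a basis of $\mathfrak m/\mathfrak m^2$. They generate $B$. By faithfulness their $n$ characters generate $M\cong\mathbb Z^n$, and so form a basis $F$ of $M$. Distinct monomials in these generators therefore have distinct characters, so the nonzero ones are linearly independent. Thus $B$ is a monomial algebra.

We name each variable and each monomial by its character. Relative to $A$, an element $u\in M$ is a *monomial* if its exponents in the basis $E$ are nonnegative, and "$u=0$" means that this monomial vanishes in $A$. Relative to $B$ we use the basis $F$.

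The Lie algebra of $G$ is $\mathfrak g=\operatorname{Der}A=\operatorname{Der}B$. It decomposes under $T$ as $\bigoplus_{w\in M}\mathfrak g_w$, where $\mathfrak g_w$ consists of the derivations that multiply characters by $w$. Put
$$\mu(w)=\dim\mathfrak g_w,$$
and call $w$ a *weight* if $\mu(w)>0$. The algebras $A$ and $B$ share $M$, the graded Lie algebra $\mathfrak g$ and the function $\mu$. The definitions and general facts below are stated for $A$, and apply equally to $B$.

## 3. Reading monomials from weights

For a nonzero monomial $u$ and a variable $e$, let $u\partial_e\colon k[E]\to A$ be the derivation that sends $e$ to $u$ and the other variables to $0$. It sends a monomial $ev$ to a positive integer multiple of $uv$, and kills monomials not divisible by $e$. Hence it descends to $A$ if and only if
$$uv\neq0\ \Longrightarrow\ ev\ne0\qquad\text{for every monomial }v. \tag{$*$}$$
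In that case we call $u\partial_e$ *basic*. Its weight is $u/e$. Taking for $v$ the highest nonzero power of $e$ shows that $u\ne1$.

A derivation of weight $w$ is a linear combination of those $(we)\partial_e$ for which $we$ is a nonzero monomial. If $w$ is a monomial, all of these satisfy $(*)$. If not, there is at most one of them. So the basic derivations form a basis of $\mathfrak g$, as in [1], and we obtain the following facts.

- **(W1)** If $w$ is a monomial, then $\mu(w)=\#\{e\in E: we\ne0\}$.
- **(W2)** If a weight $w$ is not a monomial, then $\mu(w)=1$ and $w=u/e$, where $e\nmid u$ and $u\partial_e$ is basic.
- **(W3)** If $s$ is a *socle monomial*, that is, a nonzero monomial killed by every variable, then $s\partial_e$ is basic for every $e$.

Let $a$ be a monomial and $y$ a variable. Write $[a\neq 0]$ for $1$ if $a\ne0$ and for $0$ otherwise. Then
$$y\nmid a:\qquad a\ne0\iff a\text{ or }a/y\text{ is a weight}, \tag{1}$$
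$$y\mid a:\qquad [a\ne0]=\mu(a/y)-\#\{e\in E\setminus\{y\}: ae/y\ne0\}. \tag{2}$$
For (1), a nonzero $a$ is either a weight by (W1) or a socle monomial, in which case $a/y$ is a weight by (W3). The converse follows from (W1) and (W2). Formula (2) is (W1) for $w=a/y$.

**If $E=F$, the proof is finished.** Fix $y$. By (1), (2) and induction on the exponent of $y$, the same monomials vanish in $A$ and in $B$.

**Example with $E\ne F$.** Let $A=B=k[x,y]/(x^2,xy,y^3)$. In the basis $y^2,x,y$ of the maximal ideal, the automorphisms are the invertible upper triangular matrices with diagonal of the form $(t^2,s,t)$. This group maps isomorphically onto the upper triangular subgroup of $\mathrm{PGL}_3$. The diagram automorphism of that subgroup preserves $T$ and exchanges the simple roots $y^2/x$ and $x/y$. If we use it to identify the two groups, then $E=\{x,y\}$ and $F=\{y^3/x,\,y\}$.

## 4. The general case

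We show that $E$ and $F$ can differ only in variables of a very simple kind, which it is enough to count.

Call variables $e,e'$ *neighbours* if $ee'\ne0$, allowing $e=e'$. This makes $E$ a graph in which $e$ has $\mu(e)$ neighbours. Call $e$ *heavy* if it has at least two neighbours or $e^3\ne0$, and *light* otherwise. By (W1), $e$ is heavy exactly when $\mu(e)+\mu(e^2)\ge2$. Let $K$ be the set of heavy variables.

A light variable $z$ has at most one neighbour. If it has a heavy neighbour $y$, call $z$ a *leaf at $y$*. The nonzero monomials divisible by $z$ are then $z,zy,\dots,zy^b$ for some $b\ge1$, the *length* of the leaf. The other light variables form *small* connected components of three types:

| type | nonzero monomials other than $1$ |
|---|---|
| point | $z$ |
| loop | $z,\ z^2$ |
| edge | $z,\ z',\ zz'$ |

For a monomial $w\ne1$ in the variables of $K$, let $\ell(w)$ be the number of light $z$ with $wz\ne0$. Thus $\ell(y^j)$ counts the leaves at $y$ of length at least $j$, and $\ell(w)=0$ if $w$ involves two different variables.

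**Lemma.** *Let $y$ be a variable.*

*(a) If $w$ and $wy$ are weights, then $w=u/e$ for a basic $u\partial_e$ such that $uc\ne0$ and $ec\ne0$ for some variable $c$ in the component of $y$. In particular, $w$ involves only variables of that component.*

*(b) Let $z$ be a leaf at $y$ of length $b$, let $e$ be a neighbour of $y$, and put $w=zy^{b-1}/e$. Then $w$, $we$ and $wy$ are weights.*

*Proof.* (a) If $wy$ is a monomial, take $u=wy$ and $e=y$. By (W1), $uc\ne0$ for some variable $c$. The derivation $u\partial_y$ is basic: this is clear if $w$ is a monomial, and follows from (W2) otherwise. So $yc\ne0$ by $(*)$.

If $wy$ is not a monomial, then (W2), applied to $w$ and to $wy$, gives $w=u/e$ with $u\partial_e$ basic, $e\ne y$ and $uy\ne0$. By $(*)$ we can take $c=y$.

(b) For $u=zy^{b-1}$ we have $uv\ne0$ only when $v\in\{1,y\}$, so $u\partial_e$ is basic. The other two claims follow from (W1) and (W3). ∎

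### Step 1. The algebras $A$ and $B$ have the same set $K\subset M$.

Let $H=\{w\in M:\mu(w)+\mu(w^2)\ge2\}$. By (W2), every element of $H$ is a monomial. By (W1), every divisor of an element of $H$ lies in $H$. So $H$ generates the free commutative monoid on $K$. Such a monoid has a unique basis, so $\mu$ determines $K$.

### Step 2. They have the same $\ell(y^{j+1})$ for $y\in K$ and $j\ge1$.

Let $d$ be the codimension in $\mathfrak g_{y^j}$ of the subspace that commutes with $\mathfrak g_x$ for all $x\in K$. Put
$$U=\{e\in E: y^je\text{ is a weight}\},\qquad\text{so that}\qquad |U|=|U\cap K|+\ell(y^{j+1}).$$
Both $d$ and $U\cap K$ are the same for $A$ and $B$.

The elements of $\mathfrak g_{y^j}$ and $\mathfrak g_x$ are the derivations $D\colon e\mapsto\alpha_ey^je$ and $D'\colon e\mapsto\beta_exe$, with arbitrary scalars $\alpha_e,\beta_e$. The Leibniz rule gives
$$[D',D](e)=(j\alpha_e\beta_y-\alpha_x\beta_e)\,xy^je.$$
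So $d$ is the rank of the following linear system in the unknowns $\alpha_e$:
$$j\alpha_e\beta_y=\alpha_x\beta_e\ \text{ for all }\beta,\qquad\text{whenever }x\in K,\ e\in E,\ xy^je\neq0.$$
For $e\ne y$ this condition says $\alpha_e=\alpha_x=0$. Only unknowns indexed by $U$ occur in the system, so $d\le|U|$.

Suppose that $\ell(y^{j+1})>0$. Taking $x=y$, and for $e$ a leaf at $y$ of length greater than $j$, gives $\alpha_y=0$. For $e\in U\setminus\{y\}$, choose a variable $x$ with $xy^je\ne0$. It has the two neighbours $y$ and $e$, so $x\in K$, and we get $\alpha_e=0$. Hence $d=|U|$ in this case.

In all cases, therefore,
$$\ell(y^{j+1})=\max\bigl(0,\ d-|U\cap K|\bigr).$$

### Step 3. They have the same $\ell(y)$ for $y\in K$.

We have $\ell(y)=\mu(y)-\#\{x\in K:xy\ne0\}$. So it suffices to show that the same quadratic monomials in $K$ vanish in $A$ and in $B$. Suppose instead that, say, $xy\ne0$ in $A$ and $xy=0$ in $B$, where $x,y\in K$ may be equal. By (1), $K=\{x,y\}$, and the algebras agree on every other quadratic monomial in $K$.

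*First we find a leaf in $A$.* The variable $y$ has fewer heavy neighbours in $B$ than in $A$, so it has a leaf in $B$. Being heavy, it also has a second neighbour there. Part (b) of the Lemma, applied in $B$, gives weights $w_0$ and $w_0y$ with $w_0$ outside the group generated by $K$. By part (a), applied in $A$, the component of $y$ in $A$ contains a light variable $z$. This is a leaf, of length $b$ say. Exchanging $x$ and $y$ if necessary, we may assume that it is a leaf at $y$.

Put $w=zy^{b-1}/x\neq1$. By part (b), applied in $A$, the elements $w$, $wx$ and $wy$ are weights.

*Case $x\ne y$.* In $B$ the variables $x$ and $y$ lie in different components, because $xy=0$ and every other variable has at most one neighbour. By part (a), each variable of $B$ that occurs in $w$ lies in both components. This contradicts $w\ne1$.

*Case $x=y$.* In $B$ we have $y^2=0$, so the nonzero monomials in the component of $y$ are $1,y,f,fy$, where $f$ runs over the leaves. Since $w\neq 1$, part (a) gives $w=f/f'$ for two leaves $f,f'$. By part (b), $w^{-1}=f'/f$ is also a weight. In $A$ we have $w^{-1}=y^{2-b}/z$, so (W2) forces $b=1$ and makes $y\partial_z$ basic. This contradicts $(*)$, because $yz\ne0$ and $z^2=0$.

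### Step 4. Conclusion.

By Steps 2 and 3, $A$ and $B$ have the same function $\ell$. Let $y\in K$, and let $a$ be a monomial in $K$ of degree at least $2$ that is divisible by $y$. Then (2) reads
$$[a\ne0]=\mu(a/y)-\ell(a/y)-\#\{x\in K\setminus\{y\}:ax/y\ne0\}.$$
By this formula, (1) and induction on the exponent of $y$, the same monomials in $K$ vanish in $A$ and in $B$. The function $\ell$ also gives the number of leaves of each length at each heavy variable. So the subalgebras $A'\subset A$ and $B'\subset B$ generated by the heavy variables and the leaves are isomorphic through a bijection of their variables.

It remains to count the small components. They contain the same number $m$ of variables in both algebras. Suppose that $q$ of the small components of $A$ are edges and $r$ are points. We compute $\dim\mathfrak g$ by counting the basic derivations $u\partial_e$. If $u$ is not a socle monomial, then $(*)$ shows that $e$ and the variables of $u$ have a common neighbour. So there are three cases.

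- *$u$ is a socle monomial.* Each of the $m-q$ small components has one socle monomial. Let $\sigma$ be the number of socle monomials of $A$ lying in $A'$. By (W3), this case gives $n(\sigma+m-q)$ derivations.
- *$u$ is not a socle monomial and lies in a small component.* Then $u$ is a variable that is not a point, and $e=u$. This gives $m-r$ derivations.
- *$u$ is not a socle monomial and lies in $A'$.* Then $e\in A'$, and $(*)$ need only be tested on monomials $v$ in the variables of $A'$. Let $\tau$ be the number of these derivations.

Thus
$$\dim\mathfrak g=n(\sigma+m)+m+\tau-(nq+r).$$
The numbers $\sigma$ and $\tau$ depend only on $A'$ with its variables. So $nq+r$ is the same for $A$ and $B$.

If $r=n$, the weights are the ratios of variables, so the set of weights is closed under inversion. If $r<n$, some variable $e$ is a weight, while $1/e$ is not. Hence $r=n$ holds for both algebras or for neither. In the first case $q=0$ for both. In the second, $q$ and $r$ are the quotient and remainder of $nq+r$ on division by $n$.

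So $A$ and $B$ have the same numbers of edges and points, and therefore the same number $m-2q-r$ of loops. The bijection between the variables of $A'$ and $B'$ extends to a bijection $E\to F$ that matches the nonzero monomials. Hence $A\cong B$. ∎

**Corollary** (cf. [2, Theorem 1.2]). *Two finite-dimensional monomial algebras with isomorphic groups $\operatorname{Aut}^0$ have the same number of variables, and their ideals agree after a permutation of the variables.*

*Proof.* Suppose that they have $n$ and $n'$ variables. The argument of §2 produces $n'$ generators of $\mathbb Z^n$, so $n'\ge n$. By symmetry $n=n'$.

The proof above matches the first ideal with the ideal of the presentation of the second algebra constructed in §2. To compare that presentation with the given one, we use one further standard fact, needed only here: the maximal split tori of a connected linear algebraic $k$-group are conjugate over $k$. The argument of §2 bounds the rank of any split torus of $G$ by $n$. So the two diagonal tori are maximal split tori, and after conjugating we may assume that they coincide. The given variables can then serve as the eigenvectors in §2. ∎
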